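# Mazur's inequality for arbitrary conjugacy classes

Claude

*Autonomous unpublished manuscript*

We determine when a conjugacy class of a split reductive group over a complete discretely valued field meets a double coset of given Cartan type for some maximal parahoric subgroup. The class need be neither regular nor semisimple. Mazur's inequality, which gives the answer for regular semisimple classes, is replaced by a finite system of inequalities read off from the Schubert calculus of Springer fibres.

## 0. INTRODUCTION

Let $F$ be a complete discretely valued field, $\mathcal O$ its ring of integers, $\varpi$ a uniformizer, $G$ a split connected reductive group over $\mathcal O$, and $K=G(\mathcal O)$. To $\gamma\in G(F)$ and a dominant cocharacter $\lambda$, Kottwitz and Viehmann [K-V] attach the set
$$X_\gamma^\lambda=\{g\in G(F)/K\mid g^{-1}\gamma g\in K\varpi^\lambda K\},$$
a group analogue of the affine Springer fibres of Kazhdan and Lusztig. If it is nonempty, then $\gamma$ and $\lambda$ have the same class in $\pi_1(G)$, and the Newton point of $\gamma$ is dominated by $\lambda$. The second condition is *Mazur's inequality*.

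For regular semisimple $\gamma$ the converse is known over $k((\varpi))$, with $k$ algebraically closed of characteristic zero or not too small: see [K-V], Bouthier [Bo] and Chi [Ch]. For other classes it is false, already in $\mathrm{GL}(3)$ (Example 1.3.3), and the problem is to find the missing conditions. Through parabolic descent, the results of Haines, Kapovich and Millson [H-K-M] treat split semisimple elements whose centralizer is a Levi subgroup, up to a saturation factor. Some singular classes in small general linear groups were treated by Rybakov [Ry] and Kotelnikova [Ko]. I know of no earlier criterion for arbitrary $G$ and $\gamma$.

We attach to every $\gamma$ an explicit rational polyhedron $\Delta(\gamma)$ in the dominant chamber. Our main result (Theorem 1.3.2) is that the class of $\gamma$ meets $K_y\varpi^\lambda K_y$ for some maximal parahoric subgroup $K_y$ of the standard apartment if and only if $\lambda\in\Delta(\gamma)$ and the classes in $\pi_1(G)$ agree. There is no hypothesis on $\gamma$, on the characteristic or on the residue field.

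The theorem does not specify the parahoric subgroup. For $K$ itself it gives an exact criterion in $\mathrm{GL}(n)$, and in general one that is exact up to a bounded error (Corollary 3.1.1). In particular it does not contain the sharper statement of [Ch] for regular semisimple elements. For singular elements this loss is unavoidable: Section 3.3 exhibits two elements of $\mathrm{Sp}(4,F)$ with the same polyhedron that meet different double cosets of $K$. We also compute $\Delta(\gamma)$ by a branching rule for semisimple and Richardson elements (Section 3.2), and extend its description as a set of displacements to tamely ramified groups (Section 3.4).

The proof looks for a fixed point of a nonexpanding map of the building. This device is not new. It goes back to Laffaille's construction of strongly divisible lattices [La], which Fontaine and Rapoport [F-R] used for the converse of Mazur's inequality for isocrystals. Cornut [Co] extended it to $G$-isocrystals using buildings, and Kapovich, Leeb and Millson [K-L-M] used such maps to close polygons. Our Theorem 2.3.1 is the linear counterpart of these results.

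## 1. THE POLYHEDRON OF A CONJUGACY CLASS

### 1.1. The data

We write $v$ for the normalized valuation of $F$ and for its extension to an algebraic closure $\overline F$. We fix a split maximal torus $T$ in a Borel subgroup $B$ of $G$, with Weyl group $W$ and root homomorphisms $u_\alpha$. Put $V=X_*(T)\otimes\mathbb R$, and let $V^+$ be the closed dominant chamber. We fix a rational $W$-invariant scalar product $(\ ,\ )$ on $V$ and put $\eta^\flat=(\eta,\cdot)\in X^*(T)\otimes\mathbb R$.

Let $[\lambda]$ be the class of $\lambda\in X_*(T)$ in $\pi_1(G)$, the quotient of $X_*(T)$ by the coroot lattice. Let
$$\kappa:G(F)\to\pi_1(G)$$
be the homomorphism that is trivial on $T(\mathcal O)$ and on the root groups and sends $\varpi^\lambda$ to $[\lambda]$.

For $y\in V$, the parahoric subgroup $K_y$ is generated by $T(\mathcal O)$ and the $u_\alpha(c)$ with $v(c)+\alpha(y)\geq0$. Thus $K_0=K$, and $K_y\subset K_{y'}$ whenever $y'$ lies in the closure of the facet of $y$. We call $y$ a *vertex* if the roots that are integral at $y$ span the same space as all the roots. We put
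$$X_{\gamma,y}^\lambda=\{g\in G(F)/K_y\mid g^{-1}\gamma g\in K_y\varpi^\lambda K_y\}.$$

### 1.2. Weighted flags

For $\eta\in V$, let $P(\eta)\supset T$ be the parabolic subgroup whose roots are the $\alpha$ with $\alpha(\eta)\geq0$. A *weighted flag of type* $\lambda\in V^+$ over an extension $L$ of $F$ is a coset $gP(\lambda)(L)$, with $g\in G(L)$, labelled by $\lambda$. We denote it by $g\lambda$. Using representatives of $W$, we regard every element of $V$ as a weighted flag.

For flags $\xi=g\lambda$ and $\eta=h\mu$, with $\lambda,\mu\in V^+$ and $g^{-1}h\in BwB$, we put
$$\langle\xi,\eta\rangle=(\lambda,w\mu).$$
This pairing is $G$-invariant and extends the scalar product of $V$. By the Bruhat decomposition, any two flags over $L$ can be moved simultaneously into $V$ by $G(L)$.

For $\eta\in V$, the form $\eta^\flat$ is a real linear combination of characters of $P(\eta)$. Composing these with $v$ gives a homomorphism
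$$\chi_\eta:P(\eta)(\overline F)\to\mathbb R.$$
It is trivial on root groups, and $\chi_\eta(t)=(\eta,v(t))$ for $t\in T(\overline F)$. The rule $\chi_{g\eta}(gpg^{-1})=\chi_\eta(p)$ defines such a homomorphism on the stabilizer of any flag.

DEFINITION 1.2.1. — *A weighted flag $\xi$ is $\gamma$-semistable if*
$$\langle\xi,\eta\rangle\leq\chi_\eta(\gamma)$$
*for every weighted flag $\eta$ over $\overline F$ that is fixed by $\gamma$.*

### 1.3. Statement of the theorem

Let $\omega_i$ be the fundamental coweights, taken in the span of the coroots, and let $Y_i=G/P(\omega_i)$, viewed over $\overline F$. For $w\in W$, let $\Omega_{i,w}\subset Y_i$ be the closure of the $B$-orbit of $w\omega_i$.

The fixed locus $Y_i^\gamma$ is a partial Springer fibre. Let $Z$ be one of its irreducible components. The number $\chi_\eta(\gamma)$ does not depend on $\eta\in Z$, since it is a fixed rational multiple of the valuation of a regular function on the projective variety $Z$. We denote it by $\chi_Z(\gamma)$. We put
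$$W(Z)=\{w\in W\mid Z\cap g\Omega_{i,w}\neq\varnothing\ \text{ for all } g\in G(\overline F)\}.$$
By Kleiman's theorem [Kl], a general translate of $\Omega_{i,w}$ meets $Z$ properly. Hence $w\in W(Z)$ if and only if
$$[Z]\cdot[\Omega_{i,w}]\neq0$$
in the Chow ring of $Y_i$.

We define $\Delta(\gamma)$ as the set of $\lambda\in V^+$ such that
$$(\lambda,\zeta)=\chi_\zeta(\gamma)\quad\text{for all }\zeta\in V^W,$$
$$(\lambda,w\omega_i)\leq\chi_Z(\gamma)\quad\text{for all } i,\text{ all components } Z\text{ of }Y_i^\gamma\text{ and all } w\in W(Z).$$
It is a rational polyhedron, and it depends only on the $G(\overline F)$-conjugacy class of $\gamma$.

PROPOSITION 1.3.1. — *The type of a $\gamma$-semistable flag lies in $\Delta(\gamma)$. Conversely, there is a dense open subset $G^\circ\subset G_{\overline F}$ such that $g\lambda$ is $\gamma$-semistable for all $g\in G^\circ$ and $\lambda\in\Delta(\gamma)$. The set $G^\circ$ meets $G(F)$.*

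*Proof*: Let $\xi=g\lambda$ be semistable. Testing against $\pm\zeta$ gives the equalities. For $w\in W(Z)$, choose $\eta\in Z\cap g\Omega_{i,w}$. Then $\langle\xi,\eta\rangle=(\lambda,w'\omega_i)$ for some $w'\leq w$ in the Bruhat order. The difference $w'\omega_i-w\omega_i$ is a nonnegative combination of positive coroots, so
$$(\lambda,w\omega_i)\leq\langle\xi,\eta\rangle\leq\chi_Z(\gamma).$$

Conversely, for $w\notin W(Z)$, the $g$ with $Z\cap g\Omega_{i,w}\neq\varnothing$ form a proper closed subset of $G_{\overline F}$. Let $G^\circ$ be the complement of these finitely many subsets. It meets $G(F)$, because $F$ is infinite and $G$ is a rational variety over $F$.

Let $g\in G^\circ$ and $\lambda\in\Delta(\gamma)$. Write a flag fixed by $\gamma$ as $\eta=h(\zeta+\sum_{i\in I}a_i\omega_i)$, with $\zeta\in V^W$ and all $a_i>0$, and let $g^{-1}h\in BwB$. For $i\in I$, the flag $h\omega_i$ is fixed by $\gamma$, so it lies in a component $Z_i$ of $Y_i^\gamma$. It also lies in $g\Omega_{i,w}$, whence $w\in W(Z_i)$. Therefore
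$$\langle g\lambda,\eta\rangle=(\lambda,\zeta)+\sum a_i(\lambda,w\omega_i)\leq\chi_\zeta(\gamma)+\sum a_i\chi_{Z_i}(\gamma)=\chi_\eta(\gamma).\qquad\square$$

THEOREM 1.3.2. — *Let $\gamma\in G(F)$ be arbitrary and let $\lambda\in X_*(T)$ be dominant. The following conditions are equivalent:*

(i) *there is a vertex $y\in V$ such that $X^\lambda_{\gamma,y}\neq\varnothing$;*

(ii) *$\kappa(\gamma)=[\lambda]$ and $\lambda\in\Delta(\gamma)$.*

The proof is given in Section 2.4.

*Example* 1.3.3: If $\gamma$ is regular semisimple, each $Z$ is a point, and $w\in W(Z)$ only when $\Omega_{i,w}=Y_i$. The conditions defining $\Delta(\gamma)$ are then exactly Mazur's inequality.

Now take $G=\mathrm{GL}(3)$ and $\gamma=\mathrm{diag}(a,a,b)$ with $a\neq b$. The lines in the $a$-eigenplane form a component $Z\cong\mathbb P^1$, which gives $\lambda_2\leq v(a)$. The planes containing the $b$-eigenline give $\lambda_1+\lambda_3\leq v(ab)$. Adding the isolated fixed points and the determinant, we find that $\Delta(\gamma)$ is defined in $V^+$ by
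$$\lambda_2=v(a),\qquad\lambda_1+\lambda_3=v(ab),\qquad\lambda_3\leq v(b).$$
This is a half-line, whereas Mazur's inequality allows a two-dimensional region. $\square$

## 2. DISPLACEMENTS IN THE BUILDING

### 2.1. The building (recollections)

Let $\mathcal B$ be the extended building of $G$ over $F$, with standard apartment $V$. Alcoves are taken closed; they are stable under $V^W$ and compact modulo $V^W$. We use the following facts (cf. [B-T], §§ 6.4, 7.1, 7.3 and 7.4).

(1) $\mathcal B=G(F)V$ is a complete CAT(0) space on which $G(F)$ acts by isometries, with open stabilizers. The normalizer of $T$ acts on $V$ through $\widetilde W=X_*(T)\rtimes W$, and $t\in T(F)$ acts by the translation $-v(t)$. The element $u_\alpha(c)$ fixes the $y\in V$ with $\alpha(y)+v(c)\geq0$.

(2) Any two alcoves lie in an apartment $gV$. If $\Omega\subset V$ and $g\Omega\subset V$, then $g$ agrees on $\Omega$ with an element of $\widetilde W$.

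(3) $\mathcal B=U(F)V$ for the unipotent radical $U$ of any Borel subgroup containing $T$.

(4) Let $\Omega\subset V$ be bounded and nonempty. For any choice of positive roots, the pointwise stabilizer of $\Omega$ is $U^-_\Omega U^+_\Omega N_\Omega$. Here $N_\Omega$ is its intersection with the normalizer of $T$, and $U_\Omega^\pm$ is the product, in any order, of its intersections with the positive or negative root groups.

(5) For a finite extension $F'$ of $F$, the building $\mathcal B$ embeds isometrically and equivariantly in the building over $F'$, by the identity on $V$.

The stabilizer of a point in the affine Weyl group is generated by reflections. Hence (4) gives
$$K_y=\{g\in G(F)\mid gy=y,\ \kappa(g)=0\}.\tag{2.1.1}$$

For $x=gy$ and $x'=gy'$ with $y,y'\in V$, we write $d(x,x')\in V^+$ for the dominant conjugate of $y'-y$. It is well defined by (2), and its length is the distance $|x-x'|$.

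A *ray* is a geodesic $[0,\infty)\to\mathcal B$ of constant speed, possibly zero. Two rays are *asymptotic* if their distance stays bounded. The next lemma is well known; we recall its proof because it is where the completeness of $F$ is essential.

LEMMA 2.1.2. — *Every ray has the form $s\mapsto g(y+s\eta)$, with $g\in G(F)$ and $y,\eta\in V$. Sending this ray to $g\eta$ identifies asymptote classes of rays with weighted flags over $F$.*

*Proof*: Let $\rho$ be a ray. By (2) there are $y,\eta\in V$ and $g_n\in G(F)$, $n\geq1$, such that $\rho(s)=g_n(y+s\eta)$ for $s\leq n$. Apply (4) to $g_n^{-1}g_{n+1}$, which fixes $[y,y+n\eta]$. Choose the positive roots so that $\eta$ is dominant, and place the roots with $\alpha(\eta)<0$ first. All the other factors fix the whole half-line $y+\mathbb R_{\geq0}\eta$. Removing them inductively, we may assume
$$g_n^{-1}g_{n+1}=\prod_{\alpha(\eta)<0}u_\alpha(c_\alpha),\qquad v(c_\alpha)\geq-\alpha(y)-n\alpha(\eta).$$
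The sequence $g_n$ then converges, and its limit is the required $g$.

The group $P(\eta)(F)$ is generated by $T(F)$ and by the $u_\alpha(c)$ with $\alpha(\eta)\geq0$. Each of these sends some ray of $V$ of direction $\eta$ to an asymptotic one. So rays with the same flag are asymptotic. For the converse, move both flags into $V$, where the assertion is clear. $\square$

### 2.2. Flows and Busemann functions

Let $\xi$ be a weighted flag over $F$ of type $\lambda$. By (3), any $x\in\mathcal B$ can be written $x=gy$ with $y\in V$ and $g\lambda=\xi$. We put
$$x+s\xi=g(y+s\lambda)\qquad(s\geq0).$$
This is the unique ray from $x$ in the class $\xi$, and $d(x,x+\xi)=\lambda$. The distance between asymptotic rays is convex and bounded, hence nonincreasing. So *the map $x\mapsto x+\xi$ is $1$-Lipschitz*.

For a weighted flag $\eta$ over $F$, choose a ray $\rho$ in its class and put
$$b_\eta(x)=|\eta|\lim_{s\to\infty}\bigl(s|\eta|-|x-\rho(s)|\bigr).$$
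This function is concave and Lipschitz, and it is independent of $\rho$ up to an additive constant ([B-H], II.8). It satisfies $b_\eta(x+s\eta)=b_\eta(x)+s|\eta|^2$. If $\eta\in V$, its restriction to $V$ is $(\eta,\cdot)$ plus a constant.

LEMMA 2.2.1. — *Let $\xi,\eta$ be weighted flags over $F$, and let $x\in\mathcal B$.*

(i) *If $p\in G(F)$ fixes $\eta$, then $b_\eta(px)=b_\eta(x)-\chi_\eta(p)$.*

(ii) *We have $b_\eta(x+\xi)-b_\eta(x)\geq\langle\xi,\eta\rangle$.*

(iii) *Equality holds in* (ii) *at the point $x+s\eta$ for all large $s$.*

*Proof*: We may assume that $\xi,\eta\in V$.

(i) The function $b_\eta\circ p-b_\eta$ is constant, and its value is a homomorphism $P(\eta)(F)\to\mathbb R$. It vanishes on elements of root groups, since these have fixed points. It equals $-\chi_\eta$ on $T(F)$ by (1).

(ii) The function $s\mapsto b_\eta(x+s\xi)-s(\xi,\eta)$ is concave. It is bounded on $[0,\infty)$, as one sees by comparing with the ray $s\xi$ of $V$. It is therefore nondecreasing.

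(iii) Choose positive roots so that $\eta$ is dominant and $\alpha(\xi)\geq0$ for every positive $\alpha$ with $\alpha(\eta)=0$. By (3), write $x=mny$ with $y\in V$. Here $m$ is a product of elements of the positive root groups with $\alpha(\eta)=0$, and $n$ is a product of elements of those with $\alpha(\eta)>0$.

For large $s$, the element $n$ fixes $y+s\eta$, so $x+s\eta=m(y+s\eta)$. Since $m$ fixes $\xi$, we get $(x+s\eta)+\xi=m(y+s\eta+\xi)$. Since $m$ preserves $b_\eta$ by (i), the increment of $b_\eta$ is $(\xi,\eta)$. $\square$

### 2.3. A fixed point theorem

We fix $\gamma\in G(F)$ and a weighted flag $\xi$ over $F$, of arbitrary real type $\lambda\in V^+$. We consider the $1$-Lipschitz map
$$\Theta:\mathcal B\to\mathcal B,\qquad\Theta(x)=\gamma x+\xi.$$

THEOREM 2.3.1. — *The map $\Theta$ has a fixed point if and only if $\xi$ is $\gamma$-semistable.*

The building need not be locally compact, so we first need a finiteness statement.

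LEMMA 2.3.2. — *The function $x\mapsto|\Theta x-x|$ attains its infimum on $\mathcal B$.*

*Proof*: Fix an alcove $C_0\subset V$. For $w\in\widetilde W$, $\mu\in W\lambda$ and an alcove $C'\subset V$, put
$$D(w,\mu,C')=\{y\in C_0\mid wy+\mu\in C'\}.$$
Say that $a\in G(F)$ *realizes* the triple $(w,\mu,C')$ if this set is nonempty and $\Theta(ay)=a(wy+\mu)$ on it.

We claim that every $x\in\mathcal B$ lies in $aD(w,\mu,C')$ for a triple realized by some $a$. Let $C$ be an alcove containing $x$. By (3), applied to an interior point of $\gamma C$, there is $g$ with $g\lambda=\xi$ and $\gamma C\subset gV$. Then $\Theta x\in gC_1$ for an alcove $C_1\subset V$. By (2), choose $a$ with $C=aC_0$ and $gC_1\subset aV$.

Again by (2), $g^{-1}\gamma a$ acts on $C_0$ as some $w_1\in\widetilde W$, and $a^{-1}g$ acts on $C_1$ as some $w_2\in\widetilde W$. For $y\in C_0$ with $w_1y+\lambda\in C_1$ we get
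$$\Theta(ay)=a\,w_2(w_1y+\lambda).$$
This proves the claim, with $w=w_2w_1$, $C'=w_2C_1$, and $\mu$ the image of $\lambda$ under the linear part of $w_2$.

The function $|wy+\mu-y|$ is invariant under $V^W$, so it has a minimum on each nonempty $D(w,\mu,C')$. Since $\widetilde W$ acts properly on $V$ and the alcoves of $V$ are locally finite, only finitely many triples have their minimum below a given bound. The infimum we want is the least of these minima over the realized triples. $\square$

*Proof of Theorem* 2.3.1: Suppose that $\Theta x=x$, and let $\eta$ be a flag over $\overline F$ fixed by $\gamma$. By (5) we may replace $F$ by a finite extension over which $\eta$ is defined. Lemma 2.2.1 gives
$$\langle\xi,\eta\rangle\leq b_\eta(\gamma x+\xi)-b_\eta(\gamma x)=b_\eta(x)-b_\eta(\gamma x)=\chi_\eta(\gamma).$$

Suppose now that $\Theta$ has no fixed point. By Lemma 2.3.2, the function $|\Theta x-x|$ has a minimum $\ell>0$, attained at some $x_0$. Put $x_n=\Theta^nx_0$. As $\Theta$ is $1$-Lipschitz, $|x_{n+1}-x_n|=\ell$ for all $n$.

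Let $m$ be the midpoint of $[x_n,x_{n+1}]$. The point $\Theta m$ is within $\ell/2$ of both $x_{n+1}$ and $x_{n+2}$, so it is the midpoint of $[x_{n+1},x_{n+2}]$. Since $|\Theta m-m|\geq\ell$, the path from $m$ to $\Theta m$ through $x_{n+1}$ is a geodesic. The broken line through the $x_n$ is therefore a local geodesic, hence a ray ([B-H], II.1.4). By Lemma 2.1.2,
$$x_n=x_0+n\eta$$
for a weighted flag $\eta$ over $F$ with $|\eta|=\ell$.

We have $|\gamma x_n-x_{n+1}|=|\lambda|$, so this ray is asymptotic to its image under $\gamma$. Thus $\gamma\eta=\eta$ and $\gamma x_n=\gamma x_0+n\eta$. For large $n$, parts (iii) and (i) of Lemma 2.2.1 give
$$\begin{aligned}\ell^2&=b_\eta(x_{n+1})-b_\eta(x_n)\\&=\bigl(b_\eta(\gamma x_n+\xi)-b_\eta(\gamma x_n)\bigr)+\bigl(b_\eta(\gamma x_n)-b_\eta(x_n)\bigr)\\&=\langle\xi,\eta\rangle-\chi_\eta(\gamma).\end{aligned}$$
Hence $\xi$ is not $\gamma$-semistable. $\square$

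COROLLARY 2.3.3. — *For every $\gamma\in G(F)$ we have*
$$\{d(\gamma x,x)\mid x\in\mathcal B\}=\Delta(\gamma).$$
*In particular, the left-hand side is a convex rational polyhedron. It depends only on the $G(\overline F)$-class of $\gamma$ and does not grow under finite extensions of $F$.*

*Proof*: If $d(\gamma x,x)=\lambda$, an apartment through $x$ and $\gamma x$ provides a flag $\xi$ of type $\lambda$ with $\gamma x+\xi=x$. This flag is semistable, so $\lambda\in\Delta(\gamma)$. Conversely, if $\lambda\in\Delta(\gamma)$, Proposition 1.3.1 provides a semistable flag of type $\lambda$ defined over $F$. Any fixed point $x$ of the corresponding $\Theta$ satisfies $d(\gamma x,x)=\lambda$. $\square$

### 2.4. Proof of the main theorem

*Proof of Theorem* 1.3.2: If $g^{-1}\gamma g\in K_y\varpi^\lambda K_y$, then $\kappa(\gamma)=[\lambda]$ and
$$d(\gamma gy,gy)=d(y-\lambda,y)=\lambda.$$
So (i) implies (ii) by Corollary 2.3.3.

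Assume (ii). By the same corollary there is $x$ with $d(\gamma x,x)=\lambda$. We may therefore write
$$x=gy_0,\qquad\gamma x=g(y_0-\lambda),$$
with $g\in G(F)$ and $y_0\in V$. The element $\varpi^{-\lambda}g^{-1}\gamma g$ fixes $y_0$ and lies in the kernel of $\kappa$. By (2.1.1) it belongs to $K_{y_0}$, hence to $K_y$ for any vertex $y$ in the closure of the facet of $y_0$. Thus $g^{-1}\gamma g\in\varpi^\lambda K_y$. $\square$

## 3. CONSEQUENCES AND EXAMPLES

### 3.1. Return to the hyperspecial level

Let $R$ be the largest distance from a point of $V$ to $X_*(T)$. Let $e(G)$ be the least common multiple of the coefficients of the highest roots of the simple factors of $G$.

COROLLARY 3.1.1. — *Let $\lambda\in X_*(T)\cap\Delta(\gamma)$ satisfy $[\lambda]=\kappa(\gamma)$.*

(i) *There is a dominant cocharacter $\lambda'$ with $|\lambda-\lambda'|\leq2R$ and $X_\gamma^{\lambda'}\neq\varnothing$.*

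(ii) *Suppose that the centre of $G$ is a torus. Let $F'/F$ be a finite extension whose ramification index $e$ is divisible by $e(G)$. Then the set $X_\gamma^{e\lambda}$, formed over $F'$, is nonempty.*

*In particular, for $G=\mathrm{GL}(n)$ and $\lambda$ a dominant cocharacter, $X_\gamma^\lambda\neq\varnothing$ if and only if $\lambda\in\Delta(\gamma)$.*

*Proof*: Take $g$ and $y$ with $g^{-1}\gamma g\in\varpi^\lambda K_y$, as in Section 2.4.

(i) The function $d$ is $1$-Lipschitz in each variable. Indeed $d(x,\cdot)$ is the retraction onto an apartment, centred at an alcove containing $x$, followed by the folding onto $V^+$. Choose $\mu\in X_*(T)$ within distance $R$ of $y$, and put $\lambda'=d(\gamma g\mu,g\mu)$. The point $g\mu$ lies in the orbit $G(F)\cdot0$, so $X_\gamma^{\lambda'}\neq\varnothing$.

(ii) Since $y$ is a vertex, $\alpha(y)\in e^{-1}\mathbb Z$ for all roots $\alpha$. The hypothesis on the centre means that $X_*(T)$ surjects onto the coweight lattice. So $y\in V^W+t\cdot0$ for some $t\in T(F')$. Writing $\mathcal O'$ for the integers of $F'$, we get $t^{-1}K_yt\subset G(\mathcal O')$, and hence $(gt)^{-1}\gamma gt\in\varpi^\lambda G(\mathcal O')$.

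For $\mathrm{GL}(n)$ we have $e(G)=1$, and the condition on $\kappa$ is among the equations of $\Delta(\gamma)$. $\square$

### 3.2. Semisimple and Richardson classes

For a dominant character $\mu$, let $E(\mu)$ be the Weyl module of $G_{\overline F}$ with highest weight $\mu$. In characteristic zero it is the irreducible representation.

Let $\gamma$ be semisimple. After conjugation over $\overline F$, assume $\gamma\in T(\overline F)$. Let $H$ be its connected centralizer, and put $\nu=v(\gamma)\in V$. The roots of $H$ vanish on $\nu$, so a multiple of $\nu^\flat$ is a character of $H$. We assume neither that $\gamma$ is split over $F$ nor that $H$ is a Levi subgroup.

PROPOSITION 3.2.1. — *A rational point $\lambda\in V^+$ lies in $\Delta(\gamma)$ if and only if there is an integer $n>0$ such that $n\lambda^\flat$ and $n\nu^\flat$ are characters and*
$$\mathrm{Hom}_H\bigl(E(n\lambda^\flat),\,n\nu^\flat\bigr)\neq0.$$

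*Proof*: A parabolic subgroup containing $\gamma$ has a maximal torus containing $\gamma$, and this torus lies in $H$. So the flags fixed by $\gamma$ are the $h\eta$ with $h\in H$ and $\eta\in V$, and $\chi_{h\eta}(\gamma)=(\nu,\eta)$. The proof of Proposition 1.3.1 shows that it suffices to test semistability against rational flags. It therefore suffices to test against the cocharacters of $H$.

Choose $n$ clearing the denominators. Consider the ample line bundle on $G/P(\lambda)$ whose $m$-th power has space of sections $E(mn\lambda^\flat)^*$, and twist its $H$-linearization by $n\nu^\flat$. For a cocharacter $\eta$ of $H$, the lowest $\eta$-weight occurring in the translate by $g$ of a highest weight vector of $E(n\lambda^\flat)$ is $n\langle g\lambda,\eta\rangle$.

By the Hilbert–Mumford criterion ([M-F-K], Theorem 2.1), the flag $g\lambda$ is therefore $\gamma$-semistable if and only if some invariant section of a positive power of this bundle is nonzero at it. We conclude by Proposition 1.3.1. $\square$

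PROPOSITION 3.2.2. — *Let $P=MN$ be a standard parabolic subgroup. Let $u\in N(F)$ be a Richardson element, that is, one whose geometric conjugacy class meets $N$ in a dense open set. A rational point $\lambda\in V^+$ lies in $\Delta(u)$ if and only if some $E(n\lambda^\flat)$, $n>0$, has a nonzero $M$-invariant linear form.*

*Proof*: Put
$$D=\{d(ax,x)\mid a\in N(F),\ x\in M(F)V\}.$$
By (3), $\mathcal B=N(F)M(F)V$. Since $d(uax,ax)=d(a^{-1}uax,x)$, Corollary 2.3.3 gives $\Delta(u)\subset D$.

Conversely, the stabilizer of $x$ in $N(F)$ is open, and Richardson elements are dense in $N(F)$ for the valuation topology. So $ax=u'x$ for a Richardson element $u'$, and $d(ax,x)\in\Delta(u')=\Delta(u)$. Thus $\Delta(u)=D$.

As $\mathcal O^\times$ is infinite, there is $z\in T(\mathcal O)$, central in $M$, with $\alpha(z)\neq1$ for all roots $\alpha$ of $N$. It fixes $M(F)V$ pointwise, and $a\mapsto a^{-1}zaz^{-1}$ is a bijection of $N(F)$. Hence $\Delta(z)=D$ too. Now apply Proposition 3.2.1 to $z$, for which $H=M$ and $\nu=0$. $\square$

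### 3.3. The vertex cannot be prescribed

Let $G=\mathrm{Sp}(4)$, with residue characteristic different from $2$. Then $\pi_1(G)=0$ and $V^+=\{\lambda_1\geq\lambda_2\geq0\}$. Consider an orthogonal decomposition $F^4=E_1\oplus E_2$ into symplectic planes, and an element
$$\gamma=\gamma_1\oplus1,\qquad\gamma_1\in\mathrm{SL}(E_1),\qquad 0\neq\delta:=\det(\gamma_1-1)\in\varpi\mathcal O.$$

PROPOSITION 3.3.1. — (i) *We have $\Delta(\gamma)=V^+$.*

(ii) *If $\lambda_2>0$ and $X_\gamma^\lambda\neq\varnothing$, then $\lambda_1+\lambda_2\equiv v(\delta)\pmod2$.*

(iii) *There are two such elements $\gamma,\gamma'$ and a cocharacter $\lambda$ with $X_\gamma^\lambda=\varnothing$ and $X_{\gamma'}^\lambda\neq\varnothing$.*

*Proof*: (i) The eigenvalues of $\gamma_1$ are distinct units different from $1$, so all the $\chi_Z(\gamma)$ vanish. The stable lines are the two eigenlines of $\gamma_1$ and the lines of $E_2$. The stable Lagrangians are sums of one line of each kind. So $\dim Z\leq1$, while $\dim Y_i=3$, and $w\in W(Z)$ forces $\dim\Omega_{i,w}\geq2$. The corresponding numbers $(\lambda,w\omega_i)$ are positive multiples of $-\lambda_1$, $-\lambda_2$ or $-\lambda_1\pm\lambda_2$. These are all $\leq0$.

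(ii) For a vector or a linear map, let $\mathrm{val}$ be the least valuation of its coordinates in the standard bases. We may assume $\gamma\in K\varpi^\lambda K$, so that
$$\mathrm{val}(\gamma)=-\lambda_1,\qquad\mathrm{val}(\wedge^2\gamma)=-\lambda_1-\lambda_2.$$
The difference $\wedge^2\gamma-\wedge^2(\gamma-1)$ is affine in the entries of $\gamma$, with integer coefficients. Since $\lambda_2>0$, it follows that $\mathrm{val}(\wedge^2(\gamma-1))=-\lambda_1-\lambda_2$.

Let $e=x\wedge y$ for a symplectic basis $x,y$ of $E_1$. Let $\beta$ be the symmetric form induced on $\wedge^2F^4$, for which $\wedge^2\mathcal O^4$ is self-dual. Then $\wedge^2(\gamma-1)=\delta\,\beta(e,\cdot)\,e$, whence
$$\mathrm{val}\bigl(\wedge^2(\gamma-1)\bigr)=v(\delta)+2\,\mathrm{val}(e).\tag{3.3.2}$$
This gives the congruence.

(iii) Let $e_1,f_1,e_2,f_2$ be the standard symplectic basis. Let $E_1$ be spanned by $x=e_1$ and $y=f_1+\varpi^{-3}e_2$, so that $\mathrm{val}(e)=-3$. The orthogonal projection of $\mathcal O^4$ to $E_1$ is
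$$L=\mathcal O\varpi^{-3}x+\mathcal Oy\subset\varpi^{-3}\mathcal O^4.$$
Let $\gamma_1'$ act on $L$ by the companion matrix of $t^2-(2-\varpi^2)t+1$, and put $\gamma'=\gamma'_1\oplus1$.

Then $\mathrm{val}(\gamma')\geq-3$, while (3.3.2) gives $\mathrm{val}(\wedge^2(\gamma'-1))=-4$. Hence $\mathrm{val}(\wedge^2\gamma')=-4$. So $\gamma'\in K\varpi^\lambda K$ with $\lambda_1+\lambda_2=4$ and $\lambda_2>0$. For any $\gamma$ with $\delta=\varpi$, part (ii) shows that $X_\gamma^\lambda=\varnothing$. $\square$

The elements $\gamma$ and $\gamma'$ are semisimple, have the same Newton point, and have geometrically conjugate centralizers. So no criterion in terms of these invariants can decide whether $X_\gamma^\lambda$ is empty. By Theorem 1.3.2, the types excluded by (ii) all occur at other vertices.

### 3.4. Non-split groups

Assume that the residue field is perfect. Let $G'$ be a connected reductive group over $F$ that becomes isomorphic to $G$ over a finite tamely ramified Galois extension $F'$, with group $\Gamma$. Choose the scalar product so that $\Gamma$ acts isometrically on the building $\mathcal B_{F'}$ of $G$ over $F'$. By Rousseau's theorem (see [Pr]), the extended building $\mathcal B'$ of $G'$ over $F$ is the fixed locus of $\Gamma$ in $\mathcal B_{F'}$.

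Let $V_F^+\subset V^+$ be the cone of the $d(x,x')$ with $x,x'\in\mathcal B'$. It is the relative dominant chamber of $G'$.

PROPOSITION 3.4.1. — *For every $\gamma\in G'(F)$ we have*
$$\{d(\gamma x,x)\mid x\in\mathcal B'\}=\Delta(\gamma)\cap V_F^+.$$

*Proof*: The inclusion $\subset$ follows from Corollary 2.3.3 over $F'$.

Let $\lambda\in\Delta(\gamma)\cap V_F^+$. Extending a segment of type $\lambda$ inside an apartment of $\mathcal B'$, we get a $\Gamma$-invariant class of rays of type $\lambda$. Since $F$ is infinite and $G'$ is reductive, $G'(F)$ is Zariski dense in $G'$. By Proposition 1.3.1, some $G'(F)$-translate $\xi$ of this class is therefore $\gamma$-semistable.

The map $x\mapsto\gamma x+\xi$ of $\mathcal B_{F'}$ commutes with $\Gamma$. Its fixed locus is nonempty by Theorem 2.3.1, and it is closed and convex because the map is $1$-Lipschitz. The finite group $\Gamma$ fixes a point $x$ of this locus ([B-H], II.2.8). Then $x\in\mathcal B'$ and $d(\gamma x,x)=\lambda$. $\square$
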